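\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[The contraction conjecture]{The contraction conjecture for degenerate principal series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
{\O}rsted conjectured that normalized intertwining operators are contractions
between the invariant Lebesgue spaces. We disprove this for degenerate
principal series, decide it on the spherical complementary series attached to
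every Minkowski space, and find the asymptotically sharp
Hardy--Littlewood--Sobolev constant for all indefinite quadratic forms.
\end{abstract}

\maketitle

\section{Introduction}

Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{Lieb} is a statement
about the spherical principal series of $O(1,n+1)$. The standard intertwining
operator, normalized to fix the constant function, is a contraction between the
two Lebesgue spaces on which the group acts isometrically. The sharp Sobolev,
logarithmic Sobolev and Moser--Trudinger inequalities on the sphere follow from
it \cite{Beckner}. {\O}rsted \cite[Appendix]{Orsted} conjectured that this
contraction property holds ``for other groups and their continuations of
principal series to suitable real parameters''.

The results on this conjecture known to us are all positive. The case of
$SU(1,n+1)$, which {\O}rsted singles out, is a theorem of Frank and Lieb
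\cite{FL}. Christ, Liu and Zhang \cite{CLZ1,CLZ2} treated the other groups of
rank one for a range of parameters. In higher rank, the case of real projective
space is an isoperimetric inequality for dual centroid bodies, proved for a
sequence of parameters in \cite{APPS}. The direct analogue of Lieb's inequality
in higher rank is
\begin{equation}\label{hls}
\iint_{\R^n\times\R^n}\frac{F_1(x)F_2(y)}{|Q(x-y)|^{s}}\,dx\,dy\le
C_Q(s)\,\|F_1\|_{\frac n{n-s}}\|F_2\|_{\frac n{n-s}},\qquad 0<s<1,
\end{equation}
where $Q$ is a quadratic form of signature $(p-1,q-1)$, $2\le p\le q$. The
group is then $O(p,q)$. Estimates of this kind are classical
\cite{Strichartz,Oberlin}, but their proofs do not identify the best constant.

We show that the conjecture is false for degenerate principal series. There
are flag manifolds of $O(p,q)$, $U(p,q)$ and $Sp(p,q)$ on which \emph{no} real
parameter is suitable, whether the operator is given by a convergent integral
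or defines a complementary series. In particular, the spherical vector is not
extremal in \eqref{hls} when $q-p\ge3$. On the complementary series attached to
the Minkowski space of dimension $n$, the conjecture holds if and only if
$n\le3$. We also find what replaces it in large dimension. For $0<s<1$ and
$q\to\infty$, the norm which the conjecture predicts to be $1$ is asymptotic to
\[
\frac{(p/2)^{s/2}\,\Gamma(\frac{p-s}2)}{\Gamma(\frac p2)}
\Big(\frac qp\Big)^{\frac{s(q-p)}{2(q+p)}},
\]
uniformly in $p$.

The paper is arranged as follows. Section \ref{prelim} introduces the
representations and their normalized intertwining operators. Section
\ref{grass} contains the counterexamples; the main result is Theorem
\ref{thm-false}. Section \ref{compl} concerns the complementary series of
$O(p,q)$, with Theorem \ref{thm-compl} as its main result. Its positive part
uses the method of \cite{FL}, in the form given to it by Hang and Wang
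\cite{HW}. In Section \ref{conv} we turn to \eqref{hls}, and prove Theorems
\ref{thm-flat} and \ref{thm-norm}.

Some cases are not decided here. Our counterexamples are induced from maximal
parabolic subgroups, and they say nothing about minimal ones. For the quadrics
with $q-p\le2$ we obtain only the three cases of Theorem \ref{thm-compl}(2) and
the asymptotic form of the conjecture. For $q-p\ge3$ we do not know the exact
constant in \eqref{hls} in any fixed dimension.

\section{Preliminaries}\label{prelim}

Let $\F\in\{\R,\C,\HH\}$ and $\delta=\dim_\R\F$. Fix integers
$1\le k<p\le q$. Let $G=U(p,q;\F)$ be the isometry group of the form
$|v'|^2-|v''|^2$ on the right vector space $\F^p\oplus\F^q$, and let
$K=U(p;\F)\times U(q;\F)$. The trace and the determinant of a Hermitian
$k\times k$ matrix are the sum and the product of its $k$ eigenvalues. For an
arbitrary square matrix we put $|\det M|=\det(M^*M)^{1/2}$.

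Let $X$ be the manifold of isotropic subspaces of dimension $k$. It is the
quotient of $G$ by a maximal parabolic subgroup. We represent its points by
orthonormal frames
\[
x=\frac1{\sqrt2}\begin{pmatrix}\xi\\ \eta\end{pmatrix},\qquad
\xi\in\F^{p\times k},\quad\eta\in\F^{q\times k},\quad
\xi^*\xi=\eta^*\eta=1_k.
\]
The group $K$ is transitive on $X$. Norms and inner products on $X$ refer to
the $K$--invariant probability measure $dx$. The function
\[
J(g,x)=\det(x^*g^*gx)^{1/2}
\]
satisfies $J(gh,x)=J(g,hx)J(h,x)$. The modular character of the parabolic
subgroup gives
\[
d(gx)=J(g,x)^{-2\rho}dx,\qquad 2\rho=\delta(p+q-k+1)-2.
\]
The spherical degenerate principal series is
\[
\pi_s(g)f(x)=J(g^{-1},x)^{-s}f(g^{-1}x),\qquad s\in\C,
\]
and integration over $X$ pairs $\pi_s$ invariantly with $\pi_{2\rho-s}$.

Put $\kappa(x,x')=|\det(\xi^*\xi'-\eta^*\eta')|$. Then
$\kappa(gx,gx')=\kappa(x,x')/(J(g,x)J(g,x'))$. Hence, for $\re s<0$, the operator
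\[
A_sf(x')=\int_X\kappa(x,x')^{-s}f(x)\,dx
\]
intertwines $\pi_{2\rho-s}$ with $\pi_s$. It has a meromorphic continuation
to $\C$ \cite{VW}. The function $A_s1$ is a constant $c(s)$, and the normalized
operator is
\[
\N_s=c(s)^{-1}A_s.
\]
The intertwining property, applied to the constant function, reads
\begin{equation}\label{poisson}
\N_s\big(J(g,\cdot)^{s-2\rho}\big)=J(g,\cdot)^{-s},\qquad g\in G.
\end{equation}

We always write $\nu=\rho-s$. For real $s<\rho$, $s\ne0$, we put
\[
m=\frac{2\rho}{2\rho-s},\qquad m'=\frac{2\rho}s,\qquad
r=m-1=\frac1{m'-1}=\frac{\rho-\nu}{\rho+\nu}.
\]
Let $0<s<\rho$, so that $1<m<2<m'$. Then $\pi_{2\rho-s}$ is isometric on $L^m$
and $\pi_s$ is isometric on $L^{m'}$. We denote by $\|\N_s\|$ the supremum of
$\|\N_sf\|_{m'}/\|f\|_m$ over real $K$--finite $f\neq0$. It is understood to be
$\infty$ if some $\N_sf$ has a pole at $s$. Clearly $\|\N_s\|\ge1$, and the
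contraction property is the equality $\|\N_s\|=1$.

The following expansion is the source of the counterexamples.

\begin{lem}\label{second}
Let $s<\rho$, $s\neq0$. Let $\varphi$ be real and $K$--finite, with
$\int\varphi=0$ and $\N_s\varphi=\lambda\varphi$. Then
\[
\frac{\|\N_s(1+\varepsilon\varphi)\|_{m'}}{\|1+\varepsilon\varphi\|_m}
=1+\varepsilon^2\,\frac{\lambda^2-r^2}{2r}\int\varphi^2+O(\varepsilon^3).
\]
\end{lem}

\begin{proof}
For every real $t\ne0$, Taylor's formula gives
\[
\|1+\varepsilon\varphi\|_t
=1+\tfrac12(t-1)\varepsilon^2\int\varphi^2+O(\varepsilon^3).
\]
Now use $m-1=r$ and $m'-1=1/r$.
\end{proof}

\section{The isotropic Grassmannians}\label{grass}

Let $e_1,e_2$ be the first two basis vectors of $\F^p$, and put
\[
\varphi(x)=|\xi^*e_1|^2-|\xi^*e_2|^2,\qquad
a=\rho-\delta p=\frac{\delta(q-p-k+1)}2-1.
\]
The function $\varphi$ is $K$--finite and has mean zero. It is not identically
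zero, because $k<p$.

\begin{lem}\label{eigen}
We have $\N_s\varphi=\lambda(s)\varphi$, where
\[
\lambda(s)=\frac{\rho-\nu}{\rho+\nu}\cdot\frac{a+\nu}{a-\nu}.
\]
\end{lem}

\begin{proof}
We may assume $\re s<0$, so that \eqref{poisson} can be differentiated with
respect to $g$ under the integral sign. For unit vectors $e\in\F^p$ and
$w\in\F^q$, the matrix
\[
Z=\begin{pmatrix}0&ew^*\\ we^*&0\end{pmatrix}
\]
lies in the Lie algebra of $G$. Put $M_1=x^*Zx$ and $M_2=x^*Z^2x$. Since
$J(e^{tZ},x)^2=\det(1+2tM_1+2t^2M_2+\cdots)$, we get
\[
\log J(e^{tZ},x)=t\tr M_1+t^2(\tr M_2-\tr M_1^2)+O(t^3).
\]
So the coefficient of $t^2$ in $J(e^{tZ},x)^{-s}$ is
\begin{equation}\label{coef}
\tfrac12s^2(\tr M_1)^2-s(\tr M_2-\tr M_1^2).
\end{equation}
Let $u=\xi^*e$ and $v=\eta^*w$. Then $M_1=\frac12(uv^*+vu^*)$, and
\begin{gather*}
\tr M_1=\re(v^*u),\qquad \tr M_2=\tfrac12(|u|^2+|v|^2),\\
\tr M_1^2=\tfrac12\big(|u|^2|v|^2+2(\re v^*u)^2-|v^*u|^2\big).
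\end{gather*}
Let $w$ run through a real orthonormal basis of $\F^q$, which has $\delta q$
elements. Since $v^*u=w^*\eta u$ and $\eta$ is an isometry,
\[
\sum_w|v|^2=\delta k,\qquad\sum_w(\re v^*u)^2=|u|^2,\qquad
\sum_w|v^*u|^2=\delta|u|^2.
\]
As $\delta(q-k+1)-2=\rho+a$, the sum of \eqref{coef} over $w$ is
\[
\tfrac12s(s-\rho-a)|u|^2-\tfrac12s\delta k.
\]
We take $e=e_1$ and $e=e_2$ and subtract. The same computation applies with
$2\rho-s$ in place of $s$, so \eqref{poisson} yields
\[
(2\rho-s)(\rho-s-a)\,\N_s\varphi=s(s-\rho-a)\,\varphi.
\]
This is the claim.
\end{proof}

The condition $a>0$ means $q-p\ge k+2$ for $\F=\R$, $q-p\ge k+1$ for $\F=\C$,
and $q-p\ge k$ for $\F=\HH$. We now show that it rules out the contraction
property, together with its reversed and logarithmic forms.

\begin{thm}\label{thm-false}
Assume $1\le k<p\le q$ and $\delta(q-p-k+1)>2$.
\begin{enumerate}
\item For every $0<s<\rho$ we have $\|\N_s\|>1$. Moreover,
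$\|\N_s\|\to\infty$ as $s$ tends to the point $\delta p$ of this interval.
\item For every $s<0$ there is a smooth $f>0$ with $\|\N_sf\|_{m'}<\|f\|_m$.
\item There are smooth positive probability densities $f_1,f_2$ on $X$ such that
\[
-2\rho\iint\big(f_1(x)f_2(x')-1\big)\log\kappa(x,x')\,dx\,dx'
>\int f_1\log f_1+\int f_2\log f_2.
\]
\end{enumerate}
\end{thm}

\begin{proof}
In (1) and (2) both $a$ and $\nu$ are positive, so $a+\nu>|a-\nu|$. By Lemma
\ref{eigen}, either $\nu=a$ and $\N_s\varphi$ has a pole, or
$\lambda(s)^2>r^2$. In the latter case we apply Lemma \ref{second}, noting that
$r>0$ in (1) and $r<0$ in (2). The pole is at $s=\delta p$, and near it we use
\[
\|\N_s\|\ge|\lambda(s)|\,\|\varphi\|_{m'}/\|\varphi\|_m\ge|\lambda(s)|.
\]

For (3), observe that $\kappa^2$ is a non--zero real analytic function on the
connected compact manifold $X\times X$. Thus $\log\kappa$ is integrable. We
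differentiate $A_s\varphi=c(s)\lambda(s)\varphi$ from the left at $s=0$, where
$c(0)=1$ and $\lambda(0)=0$. It follows that the kernel $-2\rho\log\kappa$ acts
on $\varphi$ by $-(\rho+a)/(\rho-a)$. Take $f_1=1+\varepsilon\varphi$ and
$f_2=1-\varepsilon\varphi$. The two sides of the inequality are
\[
\frac{\rho+a}{\rho-a}\,\varepsilon^2\int\varphi^2\qquad\text{and}\qquad
\varepsilon^2\int\varphi^2+O(\varepsilon^3).\qedhere
\]
\end{proof}

\section{The complementary series}\label{compl}

From now on $\F=\R$ and $k=1$. Thus $G=O(p,q)$,
\[
X=(S^{p-1}\times S^{q-1})/\{\pm1\},\qquad
\kappa(x,x')=|\xi\cdot\xi'-\eta\cdot\eta'|,
\]
and $2\rho=n=p+q-2$ is the dimension of $X$. We put $\alpha_0=(p-2)/2$ and
$\beta_0=(q-2)/2$. We begin with the normalizing factor.

\begin{lem}\label{cfun}
The integral defining $A_s$ converges for $\re s<1$, and
\[
c(s)=\frac{\Gamma(\frac p2)\Gamma(\frac q2)\Gamma(\frac{1-s}2)\Gamma(\frac n2-s)}
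{\sqrt\pi\,\Gamma(\frac{p-s}2)\Gamma(\frac{q-s}2)\Gamma(\frac{n-s}2)}.
\]
\end{lem}

\begin{proof}
It suffices to take $0<s<1$. The number $c(s)$ is the mean of
$|\xi_1-\eta_1|^{-s}$. In terms of Bessel functions, the characteristic
function of $\xi_1-\eta_1$ is
\[
\chi(t)=\Gamma(\tfrac p2)\Gamma(\tfrac q2)(2/t)^{\alpha_0+\beta_0}
J_{\alpha_0}(t)J_{\beta_0}(t)=O(t^{-1}).
\]
Writing $|z|^{-s}$ as a superposition of Gaussians and using Fubini's theorem,
we find
\[
c(s)=\frac1{\Gamma(s)\cos(\pi s/2)}\int_0^\infty\chi(t)t^{s-1}dt.
\]
This is a Weber--Schafheitlin integral \cite[\S13.41]{Watson}, and its value
gives the formula.
\end{proof}

\subsection{The action on $K$--types}

The space $L^2(X)$ is the multiplicity free sum of the $K$--types
$\cH_{j,l}=\cH_j(S^{p-1})\otimes\cH_l(S^{q-1})$, $j+l$ even, where $\cH_j$
denotes spherical harmonics of degree $j$. The operator $\N_s$ acts on
$\cH_{j,l}$ by a scalar $\lambda_{j,l}$. We write $\alpha=j+\alpha_0$ and
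$\beta=l+\beta_0$. The letter $\omega$ stands for any of the $pq$ functions
$\xi_i\eta_h$. Note that $\sum\omega^2=1$.

For a unit vector $Y\in\cH_j$, let $w_\pm$ be the sum over $i$ of the squared
norms of the components of $\xi_iY$ in $\cH_{j\pm1}$. We have $w_++w_-=1$ and
\[
\sum_i\|\nabla(\xi_iY)\|_2^2=\|\nabla Y\|_2^2+p-1.
\]
Since $-\Delta$ acts on $\cH_j$ by $\alpha^2-\alpha_0^2$, this gives
\begin{equation}\label{weights}
\alpha(w_+-w_-)=\alpha_0.
\end{equation}
In particular both $w_\pm$ are positive if $j\ge1$, while $w_+=1$ if $j=0$.

The next formula is well known \cite{Molchanov,HT}. We recall its proof by the
method of \cite{BOO}.

\begin{lem}\label{spectrum}
Put $d=1-\frac{q-p}2$ if $j\ge l$, and $d=1+\frac{q-p}2$ if $j<l$. Then
\[
\lambda_{j,l}=\prod_{0\le i<(j+l)/2}\frac{\rho+2i-\nu}{\rho+2i+\nu}
\prod_{0\le i<|j-l|/2}\frac{d+2i-\nu}{d+2i+\nu}.
\]
\end{lem}

\begin{proof}
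Let $Z$ be as in Lemma \ref{eigen}, with $e$ and $w$ the $i$-th and the $h$-th
basis vectors. Its vector field on $X$ is the gradient of
$\omega=\xi_i\eta_h$. Since $\Delta\omega=-n\omega$,
\[
d\pi_s(Z)=-\nabla\omega\cdot\nabla+s\omega=\tfrac12[-\Delta,\omega]-\nu\omega.
\]
For $\pi_{2\rho-s}$ the sign of $\nu$ is reversed. Let
$\epsilon,\epsilon'\in\{\pm1\}$, with $j+\epsilon\ge0$ and $l+\epsilon'\ge0$.
Multiplication by some $\omega$ has a non--zero component from $\cH_{j,l}$ to
$\cH_{j+\epsilon,l+\epsilon'}$. Hence the intertwining relation gives
\begin{equation}\label{rec}
\lambda_{j+\epsilon,l+\epsilon'}
=\frac{1+\epsilon\alpha+\epsilon'\beta-\nu}{1+\epsilon\alpha+\epsilon'\beta+\nu}
\,\lambda_{j,l}.
\end{equation}
Starting from $\lambda_{0,0}=1$, we make $(j+l)/2$ steps $(1,1)$ and then
$|j-l|/2$ steps $\pm(1,-1)$.
\end{proof}

We say that $0<\nu<\rho$ belongs to the \emph{complementary series} if all
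$\lambda_{j,l}$ are finite and positive. Then $\langle\N_sf,f\rangle$ is an
invariant inner product. By Lemma \ref{spectrum}, this happens exactly when
$\nu$ is smaller than the distance $\nu_0$ from $1-\frac{q-p}2$ to $2\Z$. Thus
\[
\nu_0=\begin{cases}1,&q-p\equiv0\pmod4,\\ \frac12,&q-p\text{ odd},\\
0,&q-p\equiv2\pmod4.\end{cases}
\]

\begin{lem}\label{compact}
Assume $q-p\le1$ and $0<s<\rho$. Then $\N_s$ is a bounded intertwining
operator from $L^m$ to $L^{m'}$. For $m<t<2$ it is compact from $L^t$ to its
dual $L^{t'}$.
\end{lem}

\begin{proof}
In Lemma \ref{spectrum} we now have $d\ge\frac12$. Hence
$|\lambda_{j,l}|\le1$ for $\re\nu\ge0$. So $\N_s$ is a family of contractions of
$L^2$, holomorphic for $\re s<\rho$ and strongly continuous up to $\re s=\rho$.
It intertwines the group actions, by continuation from $\re s<0$. On the line
$\re s=0$ it maps $L^1$ to $L^\infty$ with norm at most $1/|c(s)|$, which has
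polynomial growth by Lemma \ref{cfun}. Stein's interpolation theorem
\cite{Stein} gives the first assertion.

Since $\lambda_{j,l}\to0$ as $j+l\to\infty$, the operator
$\N_s(1-e^{\varepsilon\Delta})$ tends to zero in norm on $L^2$ as
$\varepsilon\downarrow0$. It is uniformly bounded from $L^m$ to $L^{m'}$. By the
Riesz--Thorin theorem it tends to zero in norm from $L^t$ to $L^{t'}$.
Finally, $e^{\varepsilon\Delta}$ is compact on $L^t$.
\end{proof}

\begin{prop}\label{gap}
Assume $(p,q)\in\{(2,2),(2,3),(3,3)\}$ and $0<\nu<\nu_0$. There is $b>0$ such
that, for all real $f\in L^m$,
\[
\sum_\omega\langle\N_s(\omega f),\omega f\rangle\ge r\langle\N_sf,f\rangle
+b\Big(\langle\N_sf,f\rangle-\Big(\int f\Big)^2\Big).
\]
\end{prop}

\begin{proof}
The operator $\sum\omega\N_s\omega$ commutes with $K$. Put $z=1+\nu$. By
\eqref{weights} and \eqref{rec}, it acts on $\cH_{j,l}$ by
\[
\lambda_{j,l}(1-2\nu\Phi_{j,l}),\qquad\Phi_{j,l}=\E\,\frac1{z+U+V}.
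\]
Here $U\in\{\pm\alpha\}$ and $V\in\{\pm\beta\}$ are independent random
variables with means $\alpha_0$ and $\beta_0$. We have
$\Phi_{0,0}=1/(\rho+\nu)$, so $1-2\nu\Phi_{0,0}=r$. All $\lambda_{j,l}$ are
positive, and both sides of the claim are continuous on $L^m$. It is therefore
enough to prove
\begin{equation}\label{sup}
\sup_{(j,l)\ne(0,0)}\Phi_{j,l}<\Phi_{0,0}.
\end{equation}
Let $(j,l)\ne(0,0)$, and put $u=\alpha+\beta$, $v=\alpha-\beta$.

First assume $(p,q)=(2,2)$. Then $1<z<2$, the numbers $u,v$ are even, and
$u\ge2$. Both $U$ and $V$ are symmetric, so
\[
\Phi_{j,l}=\frac z2\Big(\frac1{z^2-u^2}+\frac1{z^2-v^2}\Big)
\le\frac1{2z}<\frac1z=\Phi_{0,0}.
\]

Now assume $(p,q)=(2,3)$. Then $1<z<\frac32$, $u\ge\frac52$, and
$v\in-\frac12+2\Z$. The variable $U$ is symmetric, and
$\E(y+V)^{-1}=(y-\frac12)/(y^2-\beta^2)$. With $T(y)=1-1/(z+y)$, this gives
\[
\Phi_{j,l}=\tfrac12-\tfrac14\big(T(u)T(v)+T(-u)T(-v)\big).
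\]
We have $0<T(u)<1<T(-u)$ and $T(-v)>0$. If $v\ne-\frac12$, then also $T(v)>0$,
and $\Phi_{j,l}<\frac12$. If $v=-\frac12$, then $T(v)<0$, and
\[
\Phi_{j,l}<\tfrac12-\tfrac14\big(T(v)+T(-v)\big)
=\frac z{2z-1}\cdot\frac1{z+\frac12}.
\]
Both bounds are smaller than $\Phi_{0,0}=1/(z+\frac12)$.

Finally, assume $(p,q)=(3,3)$. Then $1<z<2$, $u\ge3$, and $v$ is even. Put
$D_1=z^2-u^2<0$ and $D_2=z^2-v^2$. We take expectations in the identity
\[
\frac1{z+U+V}=\frac{(z-U-V)(z^2-\alpha^2-\beta^2+2UV)}{D_1D_2}
\]
and obtain
\[
\Phi_{j,l}=\frac{z\,(D_1+D_2-2z+1)}{2D_1D_2}.
\]
If $v\ne0$, then $D_2<0$ and $\Phi_{j,l}<0$. If $v=0$, then
\[
\Phi_{j,l}=\frac1{2z}+\frac{(z-1)^2}{2zD_1}<\frac1{2z}<\frac1{z+1}=\Phi_{0,0}.
\]
This proves \eqref{sup}.
\end{proof}

We can now state the result on the complementary series.

\begin{thm}\label{thm-compl}
Assume $0<\nu<\nu_0$.
\begin{enumerate}
\item If $q-p\ge3$, then $\|\N_s\|>1$. In addition,
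\[
\|\N_s\|\ge\Big(\frac{q-p+2}{8e}\Big)^{\nu}.
\]
\item If $(p,q)\in\{(2,2),(2,3),(3,3)\}$, then $\|\N_s\|=1$. More precisely,
\[
\langle\N_sf,f\rangle\le\|f\|_m^2
\]
for all real $f\in L^m$. Equality holds exactly for the multiples of the
functions $J(g,\cdot)^{s-n}$, $g\in G$.
\item In particular, at a point of the complementary series of $O(2,n)$, the
contraction property holds if and only if $n\le3$.
\end{enumerate}
\end{thm}

\begin{proof}
The first claim of (1) is contained in Theorem \ref{thm-false}. For the second,
recall that $a=\frac{q-p}2-1$, and let $M=\lfloor a/2\rfloor$. By Lemma
\ref{spectrum},
\[
\|\N_s\|\ge\lambda_{2M,0}\ge r^M\prod_{0\le i<M}\frac{a-2i+\nu}{a-2i-\nu}.
\]
We have $r\ge e^{-2\nu/(\rho-\nu)}$ and $2M\le\rho-p\le\rho-\nu$. Hence
$r^M\ge e^{-\nu}$. The logarithm of the product is at least
\[
\sum_{0\le i<M}\frac{2\nu}{a-2i}\ge\nu\log\frac{a+2}4.
\]
This proves (1).

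We turn to (2). For $m\le t<2$, let $\Lambda_t$ be the supremum of
$\langle\N_sf,f\rangle$ over real $f$ with $\|f\|_t=1$. Suppose that $f$
attains it, and that
\begin{equation}\label{center}
\int|f|^t\omega=0\qquad\text{for all }\omega.
\end{equation}
Then
\[
\|(1\pm\varepsilon\omega)f\|_t^2
=1+(t-1)\varepsilon^2\int|f|^t\omega^2+O(\varepsilon^3).
\]
We compare $f$ with these two functions and add the resulting inequalities.
This gives
\[
\langle\N_s(\omega f),\omega f\rangle\le(t-1)\Lambda_t\int|f|^t\omega^2.
\]
Summing over $\omega$ and using Proposition \ref{gap}, we get
\begin{equation}\label{key}
b\Big(\Lambda_t-\Big(\int f\Big)^2\Big)\le(t-m)\Lambda_t.
\end{equation}

First let $t>m$. A maximizer $f$ exists by Lemma \ref{compact}. The quadratic
form is invariant under $\pi_{n-s}$, so
\[
\|\pi_{n-s}(g)f\|_t^t=\int|f(x)|^tJ(g,x)^{(n-s)t-n}dx
\]
is minimal at $g=1$. The exponent of $J$ is positive. Thus differentiation at
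$g=1$ gives \eqref{center}. Since $|\int f|\le1$, it follows from \eqref{key}
that $\Lambda_t\to1$ as $t\downarrow m$. This proves the inequality for bounded
$f$, and then for all $f\in L^m$ by density. The Cauchy--Schwarz inequality for
the positive form $\langle\N_s\cdot,\cdot\rangle$ now gives $\|\N_s\|=1$.

The functions listed in (2) give equality, by invariance. Conversely, let $f$
give equality, with $\|f\|_m=1$, and put $d\mu=|f|^mdx$. Hyperplane sections of
$X$ are $\mu$--null. By compactness there is $0<\varepsilon<1$ such that
$\mu\{|x\cdot y|<\varepsilon\}\le\frac14$ for all unit vectors $y\in\R^{p+q}$.
We have $J(g,x)=|gx|\ge\|g\|^{-1}$, and also $|gx|\ge\|g\|\,|x\cdot y|$ for a
unit vector $y$ depending on $g$. Hence
\[
\int\log J(g,x)\,d\mu(x)\ge\tfrac12\log\|g\|+\log\varepsilon.
\]
So the left side has a minimum at some $g_0\in G$. By the cocycle identity,
$f_0=\pi_{n-s}(g_0)f$ satisfies \eqref{center} with $t=m$. Now \eqref{key}
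gives $|\int f_0|\ge1=\|f_0\|_m$, so $f_0$ is constant.

Part (3) follows from (1) and (2), because $\nu_0=0$ for $O(2,4)$.
\end{proof}

\section{The convergent case}\label{conv}

We now fix $0<s<1$ and let $n$ grow. All error terms are uniform in the
signature. For $x=(x',x'')\in\R^{p-1}\times\R^{q-1}=\R^n$, let
$Q(x)=|x'|^2-|x''|^2$, and let $C_Q(s)$ be the best constant in \eqref{hls}.
We write
\[
\gamma(s)=\frac{\Gamma(\frac{1-s}2)}{2^{s/2}\sqrt\pi}.
\]
This is the mean of $|\zeta|^{-s}$ for a standard normal variable $\zeta$.

\begin{lem}\label{cayley}
Let $W=\frac12|S^{p-1}||S^{q-1}|$. Then
\[
C_Q(s)=2^{-s}W^{2s/n}c(s)\,\|\N_s\|.
\]
\end{lem}

\begin{proof}
The vector
\[
\iota(x)=\Big(\frac{1-Q(x)}2,\,x';\ x'',\,\frac{1+Q(x)}2\Big)\in\R^p\oplus\R^q
\]
is isotropic. So it equals $R(x)(\xi,\eta)$, with $R(x)>0$ and unit vectors
$\xi,\eta$. This identifies $\R^n$ with the complement of a hyperplane section
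of $X$. The indefinite product of $\iota(x)$ and $\iota(y)$ is
$-\frac12Q(x-y)$. It follows that $|Q(x-y)|=2R(x)R(y)\kappa$, and that
$Q(dx)=R^2(|d\xi|^2-|d\eta|^2)$. Hence Lebesgue measure is $WR^n$ times the
probability measure of $X$. Now substitute $F_i=R^{s-n}f_i$ in \eqref{hls}.
\end{proof}

Let $B_n(s)$ be the norm of the operator with kernel $|x\cdot y|^{-s}$ from
$L^{n/(n-s)}(S^{n-1})$ to $L^{n/s}(S^{n-1})$, where the sphere carries its
probability measure. The first assertion of the next lemma is due to Adamczak,
Paouris, Pivovarov and Simanjuntak \cite{APPS}. We include a short proof.

\begin{lem}\label{proj}
If $n/s$ is an integer, then the norm $B_n(s)$ is attained on constants, so that
\[
B_n(s)=\frac{\Gamma(\frac n2)\Gamma(\frac{1-s}2)}{\sqrt\pi\,\Gamma(\frac{n-s}2)}.
\]
For every fixed $0<s<1$ we have $B_n(s)\le(1+o(1))\gamma(s)n^{s/2}$.
\end{lem}

\begin{proof}
Let $h=n/s$ be an integer. Let $f>0$ be continuous, with
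$\|f\|_{n/(n-s)}=1$. The star body $\Omega$ with radial function $f^{1/(n-s)}$
has the volume of the unit ball. By polar coordinates, we have to show that
\[
\Psi(\Omega)=\int_{S^{n-1}}\Big(\int_\Omega|x\cdot y|^{-s}dx\Big)^hdy
\]
is at most its value on that ball. The integrand is even and homogeneous of
degree $-n$ in $y$. So, up to a constant factor, we may integrate it over the
hyperplane $e+e^\perp$ instead, where $e$ is any unit vector. Write
$x_i=t_ie+u_i$ with $u_i\in e^\perp$. The integral becomes
\[
\int_{(e^\perp)^h}\Big(\int_{\R^h\times e^\perp}\prod_{i=1}^h
1_\Omega(t_ie+u_i)\,|t_i+u_i\cdot v|^{-s}\,dt\,dv\Big)du.
\]
The inequality of Brascamp, Lieb and Luttinger \cite{BLL} says that the
integral of a product of non--negative functions of linear forms does not
decrease when each function is replaced by its symmetric decreasing
rearrangement. We apply it to the inner integral. It shows that $\Psi$ does not
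decrease under Steiner symmetrization in the direction $e$.

A suitable sequence of Steiner symmetrizations converges in measure to the
ball, and all these sets lie in a fixed bounded set. On that set the functions
$|x\cdot y|^{-s}$, $y\in S^{n-1}$, are uniformly integrable. So we can pass to
the limit, which proves the first assertion.

In general,
\[
B_n(s)=\sup\iint\big(f_1(x)f_2(y)\big)^{1-s/n}|x\cdot y|^{-s}dx\,dy,
\]
where $f_1,f_2$ run over probability densities. By H\"older's inequality,
$\log B_n$ is convex in $s$. Let $h=\lfloor n/s\rfloor$. Then $s$ lies between
$n/(h+1)$ and $n/h$, and both numbers are $s+O(1/n)$. At each of them the value
of $B_n$ is $(1+o(1))\gamma(s)n^{s/2}$, by the first assertion and Stirling's
formula.
\end{proof}

The best constant in \eqref{hls} turns out to be asymptotically the same for
all indefinite signatures.

\begin{thm}\label{thm-flat}
Assume $0<s<1$. As $n\to\infty$, uniformly in $2\le p\le q$,
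\[
C_Q(s)=(1+o(1))\,\gamma(s)\,(\pi e)^s\,n^{-s/2}.
\]
\end{thm}

\begin{proof}
After a rotation of $\R^n$ we have $x=(t,\tau,u)\in\R\times\R\times\R^{n-2}$ and
\[
Q(x)=2t\tau+u\cdot Su,
\]
where $S$ is diagonal with entries $\pm1$. If $y=(t',\tau',u')$, then
\begin{equation}\label{null}
\tfrac12Q(x-y)=(t-t')(\tau-\tau')+\tfrac12u\cdot Su+\tfrac12u'\cdot Su'
-u\cdot Su'.
\end{equation}

We first prove the upper bound. As in the usual proof of the Strichartz
estimates, we treat two parallel hyperplanes and then integrate in $t$ and
$t'$. Fix $t\ne t'$, and put
\[
\sigma=(t-t')\tau+\tfrac12u\cdot Su,\qquad
\sigma'=-(t-t')\tau'+\tfrac12u'\cdot Su',\qquad v=-Su'.
\]
The right side of \eqref{null} is the Euclidean product of the vectors
$(1,\sigma,u)$ and $(\sigma',1,v)$ of $\R^n$. Each of them runs over an affine
hyperplane at distance $1$ from the origin. Under central projection, Lebesgue
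measure at a point $w$ of such a hyperplane becomes $|w|^n$ times the surface
measure of a hemisphere. We multiply the two functions by $|w|^{n-s}$, as in
Lemma \ref{cayley}. It follows that the bilinear form with kernel
$|\sigma+\sigma'+u\cdot v|^{-s}$ on $L^m(\R^{n-1})$ has norm at most
\[
D=\big(\tfrac12|S^{n-1}|\big)^{2s/n}B_n(s).
\]
Each of the two changes of variables has Jacobian $|t-t'|$, and $2-2/m=2s/n$.
Hence the integral in \eqref{hls} over $\tau,u,\tau',u'$ is at most
\[
2^{-s}D\,|t-t'|^{-2s/n}\,\|F_1(t,\cdot)\|_m\|F_2(t',\cdot)\|_m.
\]
By Lieb's theorem in dimension one \cite{Lieb}, the form with kernel
$|t-t'|^{-2s/n}$ on $L^m(\R)$ has norm
\[
\pi^{\frac{2s}n-\frac12}\,\frac{\Gamma(\frac12-\frac sn)}{\Gamma(1-\frac sn)}
=1+o(1).
\]
Stirling's formula gives $(\frac12|S^{n-1}|)^{2s/n}=(1+o(1))(2\pi e/n)^s$.
Together with Lemma \ref{proj}, this proves the upper bound.

For the lower bound we take $F_1,F_2$ to be the indicator functions of
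\begin{align*}
E_1&=\big\{|t|\le\tfrac1n,\ |\tau+\tfrac12u\cdot Su|\le1,\ |u|\le\sqrt n\big\},\\
E_2&=\big\{|t'+1|\le\tfrac1n,\ |\tau'-\tfrac12u'\cdot Su'|\le1,\
|u'|\le\sqrt n\big\}.
\end{align*}
Their common volume $|E|$ is $4/n$ times that of the ball of radius $\sqrt n$
in $\R^{n-2}$. So $|E|^{2s/n}\to(2\pi e)^s$. On $E_1\times E_2$ we have
$|t-t'-1|\le2/n$ and $|\tau-\tau'|\le n+2$. Hence \eqref{null} gives
\[
\tfrac12|Q(x-y)|\le|u\cdot Su'|+6.
\]
Therefore
\[
C_Q(s)\ge2^{-s}|E|^{2s/n}\,\E\big(|u\cdot Su'|+6\big)^{-s},
\]
where $u,u'$ are independent and uniform in that ball. The expectation does not
depend on the orthogonal matrix $S$. The variable $u\cdot u'/\sqrt n$ converges
in law to a standard normal one. By Fatou's lemma, the expectation is at least
$(1+o(1))\gamma(s)n^{-s/2}$.
\end{proof}

\begin{thm}\label{thm-norm}
Assume $0<s<1$, and let $q\to\infty$ with $2\le p\le q$.
\begin{enumerate}
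\item Uniformly in $p$,
\[
\|\N_s\|=(1+o(1))\,\frac{(p/2)^{s/2}\,\Gamma(\frac{p-s}2)}{\Gamma(\frac p2)}
\Big(\frac qp\Big)^{\frac{s(q-p)}{2(q+p)}}.
\]
\item We have $\|\N_s\|\to1$ if and only if $q/p\to1$.
\item For the Minkowski space of dimension $n$, that is, for $G=O(2,n)$,
\[
\|\N_s\|=(1+o(1))\,\Gamma\big(1-\tfrac s2\big)\Big(\frac n2\Big)^{s/2}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Put $H_p=(p/2)^{s/2}\Gamma(\frac{p-s}2)/\Gamma(\frac p2)$. By Stirling's formula,
\[
2\log W=(p+q)\log(2\pi e)-p\log p-q\log q+O(\log n).
\]
Hence
\[
W^{2s/n}=(1+o(1))(2\pi e)^s\,p^{-\frac{sp}{p+q}}\,q^{-\frac{sq}{p+q}}.
\]
Lemma \ref{cfun} gives
\[
c(s)=(1+o(1))\,\gamma(s)H_p^{-1}(pq/n)^{s/2}.
\]
We insert these two formulas and Theorem \ref{thm-flat} into Lemma
\ref{cayley}, and obtain (1).

The number $H_p$ is the mean of $(\chi_p^2/p)^{-s/2}$, where $\chi_p^2$ is a
chi--square variable with $p$ degrees of freedom. So $H_p\ge1$ by Jensen's
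inequality. Also $H_p\to1$ as $p\to\infty$. The other factor in (1) is at least
$1$, and it tends to $1$ exactly when $q/p\to1$. This gives (2). Part (3) is
the case $p=2$, $q=n$ of (1).
\end{proof}

\end{document}
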